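# Orbit closures of principal nilpotent pairs

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $e$ be a regular nilpotent element of a semisimple Lie algebra with adjoint group $G$, maximal torus $T$ and Weyl group $W$. By theorems of B. Kostant [Ko63], $\Bbbk[\overline{G{\cdot}e}]\simeq\Bbbk[G/T]$ as $G$-modules, and the scheme $\overline{G{\cdot}e}\cap\mathfrak t$ is Gorenstein and affords the regular representation of $W$.

Principal nilpotent pairs (*pn*-pairs) were introduced by V. Ginzburg [Gi00] as double analogues of regular nilpotent elements, and were studied further by D. Panyushev [Pa01]. Both of Kostant's theorems were expected to extend to a *pn*-pair $\mathbf e$.

* Ginzburg conjectured that $\Bbbk[\overline{G{\cdot}\mathbf e}]\simeq\Bbbk[G/T]$ [Gi00, Conj. 2.5].
* S. Kumar and J.F. Thomsen [KT03] replace $G$ by a subgroup of finite index in the automorphism group of the Lie algebra; for $\mathfrak{sl}_n$ it is the whole group. Let $X$ be the resulting orbit closure. They conjectured that $\mathfrak D=\Bbbk[X\cap(\mathfrak t\oplus\mathfrak t)]$ is Gorenstein and affords the regular representation of $W$.

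For $\mathfrak{sl}_n$, the second conjecture implies M. Haiman's $n!$ theorem [Ha01]. We say that $X$ has the *Kostant property* if $\Bbbk[X]\simeq\Bbbk[G/T]$. This is Ginzburg's statement for the enlarged orbit.

The ambient geometry is now much better understood. Ginzburg [Gi12] attached a Gorenstein algebra of dimension $|W|$ to every *pn*-pair, and the commuting scheme is normal and Cohen–Macaulay [SY26]. Haiman found that the direct analogue of the $n!$ theorem fails in $\mathfrak{sp}_6$ [Ha03, 7.2]. These results do not decide the conjectures for $\mathfrak{sl}_n$, where the $n!$ theorem is true. In that case the varieties $X=X_\lambda$ are indexed by Young diagrams $\lambda$ with $n$ boxes. Call $\lambda$ *nearly rectangular* if it differs from a rectangle by at most one box.

**Main Theorem.**

1. *If $\lambda$ has at least three corners, then $\mathfrak D_\lambda$ is not Gorenstein and $\dim\mathfrak D_\lambda<n!$. Thus the Kumar–Thomsen conjecture is false for $\mathfrak{sl}_n$, for every $n\ge6$.*
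2. *Suppose $\lambda$ is not nearly rectangular. Then $X_\lambda$ has the Kostant property if and only if $\lambda$ is a hook.*
3. *For a rectangle, Ginzburg's conjecture is equivalent to the irreducibility of the cone $\mathcal K_\lambda$ defined in Section 1.*
4. *The Kostant property and the Kumar–Thomsen conjecture hold for all hooks and for all rectangles with two rows or two columns.*

Section 1 contains preliminaries. Part 1 is proved in Section 2, and part 2 in Sections 2–4. In Section 5 we prove part 3 by constructing covariants from the solutions of a Schubert problem. This reduces a statement about multiplicities to a dimension estimate, which is carried out for width two in Section 6. The classification is not complete: the other nearly rectangular diagrams remain open (see Section 7), and only type $\mathbf A$ is treated.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. From now on $\mathfrak g=\mathfrak{gl}_n$, $G=PGL_n$, $W=S_n$, and $\mathfrak t$ is the space of diagonal matrices. Since $X_\lambda$ consists of traceless pairs, using $\mathfrak{gl}_n$ changes nothing. The variety of commuting pairs is $\mathfrak E$. For $\mathbf v=(x,y)$, the pair of transposed matrices is $\mathbf v^\top$. For an affine $G$-variety $Y$ and a simple $G$-module $V$, put $m_V(Y)=\dim\operatorname{Mor}_G(Y,V)$. The Kostant property says that $m_V(Y)=\dim V^T$ for all $V$.

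## 1. Principal nilpotent pairs and associated cones

We regard $\lambda$ as the set of boxes $(i,j)$ with $j\ge0$ and $0\le i<\lambda_{j+1}$. Let $A_\lambda$ be the quotient of $\Bbbk[\xi,\eta]$ by the monomials $\xi^i\eta^j$ with $(i,j)\notin\lambda$. The remaining monomials identify $A_\lambda$ with $\Bbbk^n$.

Let $\mathbf e=\mathbf e_\lambda=(e_1,e_2)$ be the operators of multiplication by $\xi$ and $\eta$. Let $\mathbf h=(h_1,h_2)$ be the diagonal pair with eigenvalue $(i,j)$ on $\xi^i\eta^j$. Up to conjugation and transposition, the $\mathbf e_\lambda$ are all the *pn*-pairs in $\mathfrak{sl}_n$ [Gi00, 5.6].

For $\mathbf v\in\mathfrak E$, set
$$X(\mathbf v)=\overline{G{\cdot}\mathbf v}\cup\overline{G{\cdot}\mathbf v^\top}.$$
Then $X_\lambda=X(\mathbf e)$, and $\mathfrak D_\lambda$ is the ring of the scheme-theoretic intersection $X_\lambda\cap(\mathfrak t\oplus\mathfrak t)$. Both orbits have dimension $n^2-n$.

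The space $\ker e_1\cap\ker e_2$ is spanned by the corners (removable boxes) of $\lambda$, while $\ker e_1^\top\cap\ker e_2^\top$ is a line. If $\lambda$ is a rectangle, then $A_\lambda$ is self-dual and $X_\lambda=\overline{G{\cdot}\mathbf e}$. Otherwise $\mathbf e^\top\notin\overline{G{\cdot}\mathbf e}$.

Following [BK79] and [KT03], we compare $X_\lambda$ with the closed orbit $G{\cdot}\mathbf h\simeq G/T$. Let $\mathcal K_\lambda\subset\mathfrak g\oplus\mathfrak g$ be the scheme defined by the top homogeneous components of the polynomials vanishing on $G{\cdot}\mathbf h$. Equivalently, $\mathcal K_\lambda$ is the fibre over $t=0$ of
$$\mathcal Y=\overline{\{(t,t\mathbf v)\mid t\in\Bbbk^*,\ \mathbf v\in G{\cdot}\mathbf h\}}.$$
Let $\operatorname{gr}\Bbbk[W{\cdot}\mathbf h]$ be the graded algebra obtained in the same way from the finite set $W{\cdot}\mathbf h\subset\mathfrak t\oplus\mathfrak t$. It affords the regular representation of $W$.

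**1.1 Proposition.**

1. *$X_\lambda\subset\mathcal K_\lambda$ and $\Bbbk[\mathcal K_\lambda]\simeq\Bbbk[G/T]$. Hence $X_\lambda$ has the Kostant property if and only if $X_\lambda=\mathcal K_\lambda$ as schemes.*
2. *$\Bbbk[\mathcal K_\lambda\cap(\mathfrak t\oplus\mathfrak t)]=\operatorname{gr}\Bbbk[W{\cdot}\mathbf h]$. Hence $\mathfrak D_\lambda$ is a quotient of this algebra.*

*Proof.* 1. We have $\exp(-\tau(e_1+e_2)){\cdot}\mathbf h=\mathbf h+\tau\mathbf e$. So the top component of a polynomial vanishing on $G{\cdot}\mathbf h$ vanishes at $\mathbf e$. It also vanishes at $\mathbf e^\top$, because transposition preserves $G{\cdot}\mathbf h$. Passing to the associated graded algebra does not change the $G$-module structure. The last assertion follows since all multiplicities are finite.

2\. A polynomial vanishing on $G{\cdot}\mathbf h$ vanishes on $W{\cdot}\mathbf h$, which gives one inclusion of ideals. For the other we use determinants as in [Ha01]. Let $x_s,y_s$ be the coordinates on $\mathfrak t\oplus\mathfrak t$, and let $\varepsilon_s$ be the standard basis of $\Bbbk^n$. Define a linear, degree-preserving map $f\mapsto F_f$ by
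$$\prod_s x_s^{i_s}y_s^{j_s}\ \longmapsto\ \det\bigl(x^{i_1}y^{j_1}\varepsilon_1,\dots,x^{i_n}y^{j_n}\varepsilon_n\bigr).$$
Then $F_f$ restricts to $f$. For $\mathbf v\in G{\cdot}\mathbf h$, expand the $\varepsilon_s$ in an eigenbasis of $\mathbf v$. This expresses $F_f(\mathbf v)$ as a linear combination of the values of $f$ on $W{\cdot}\mathbf h$. Thus, if $f$ vanishes on $W{\cdot}\mathbf h$, then $F_f$ vanishes on $G{\cdot}\mathbf h$, and its top component restricts to that of $f$. $\square$

**1.2 Corollary.** *If $X_\lambda$ has the Kostant property, then the Kumar–Thomsen conjecture holds for $\lambda$.*

*Proof.* In this case $\mathfrak D_\lambda=\operatorname{gr}\Bbbk[W{\cdot}\mathbf h]$. The Garsia–Haiman algebra of $\lambda$ is a Gorenstein quotient of this algebra [GH96], and has dimension $n!$ by [Ha01]. So the two coincide. $\square$

If $\lambda$ is not a rectangle, then $\overline{G{\cdot}\mathbf e}\subsetneq X_\lambda\subset\mathcal K_\lambda$. Hence Ginzburg's conjecture in its literal form can only hold for rectangles, and in general one has to consider $X_\lambda$.

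## 2. Diagrams with at least three corners

**2.1 Theorem.** *Suppose $\lambda$ has at least three corners. Then the sign representation does not occur in $\mathfrak D_\lambda$. Moreover, $\dim\mathfrak D_\lambda<n!$, the algebra $\mathfrak D_\lambda$ is not Gorenstein, and $X_\lambda$ does not have the Kostant property.*

*Proof.* On $\overline{G{\cdot}\mathbf e}$, the $2n\times n$ matrix $\binom xy$ has rank at most $n-3$. On $\overline{G{\cdot}\mathbf e^\top}$, the same holds for the $n\times2n$ matrix $(x\ \ y)$. So the product of an $(n-2)$-minor of the first matrix and an $(n-2)$-minor of the second vanishes on $X_\lambda$.

Let $S$ be a set of $n-2$ indices, and choose $z_s\in\{x_s,y_s\}$ for each $s\in S$. Up to sign, $\prod_{s\in S}z_s$ is the restriction to $\mathfrak t\oplus\mathfrak t$ of an $(n-2)$-minor of either matrix. Therefore the product of any two such monomials is zero in $\mathfrak D_\lambda$.

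Index the coordinates by the boxes, and consider
$$\mathsf m=\prod_{s=(i,j)\in\lambda}x_s^iy_s^j.$$
Apart from $(0,0)$, $(1,0)$ and $(0,1)$, each box contributes a factor of degree at least two. Hence $\mathsf m$ is divisible by a product of two monomials as above, with index sets
$$\lambda\setminus\{(0,0),(0,1)\}\qquad\text{and}\qquad\lambda\setminus\{(0,0),(1,0)\}.$$
Thus $\mathsf m=0$ in $\mathfrak D_\lambda$.

The alternating polynomials are spanned by the determinants $\Delta_D=\det(x_s^iy_s^j)$, where $(i,j)$ runs over an $n$-element set $D\subset\mathbb Z_{\ge0}^2$. If $(i,j)\notin\lambda$, then $x^iy^j=0$ on $X_\lambda$, so $x_s^iy_s^j=0$ in $\mathfrak D_\lambda$. Hence $\Delta_D=0$ for $D\ne\lambda$. The remaining determinant $\Delta_\lambda$ is the alternating sum of the $W$-translates of $\mathsf m$, so it vanishes too.

This proves the first assertion. By Proposition 1.1, it follows that $\dim\mathfrak D_\lambda<n!$ and $X_\lambda\ne\mathcal K_\lambda$.

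The $W$-invariants of positive degree are generated by the restrictions of the functions $\operatorname{tr}(x^iy^j)$ with $i+j>0$. These vanish on $X_\lambda$. So $\mathfrak D_\lambda$ has no one-dimensional $W$-submodule in positive degree. If it were Gorenstein, its socle would lie in degree zero, and we would have $\mathfrak D_\lambda=\Bbbk$. But $e_1$ and $e_2$ are linearly independent, so $X_\lambda$ spans $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$, and $\mathfrak D_\lambda$ is nonzero in degree one. $\square$

**2.2 Example.** The smallest case is $\lambda=(3,2,1)$ in $\mathfrak{sl}_6$. Here
$$\mathsf m=(x_{10}\,x_{20}\,x_{11}\,y_{02})\cdot(y_{01}\,x_{20}\,y_{11}\,y_{02})$$
is itself the restriction of a product of two $4$-minors, up to sign.

## 3. Diagrams with two corners

The idea is to deform $\mathbf e$ into a direct sum of two non-rectangular pairs. Transposing only one summand then produces a missing component.

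**3.1 Lemma.** *For each $V$, the function $\mathbf v\mapsto m_V(X(\mathbf v))$ is lower semicontinuous on $\mathfrak E$ and is at most $\dim V^T$.*

*Proof.* Since $G$ is reductive, $m_V(X(\mathbf v))$ is the rank of the map
$$\operatorname{Mor}_G(\mathfrak g\oplus\mathfrak g,V)\to V\oplus V,\qquad\Phi\mapsto(\Phi(\mathbf v),\Phi(\mathbf v^\top)).$$
This gives semicontinuity. For diagonal $\mathbf v$ we have $\mathbf v^\top=\mathbf v$ and $\Phi(\mathbf v)\in V^T$. The conjugates of diagonal pairs are dense in $\mathfrak E$ [Ri79], so the bound holds everywhere. $\square$

**3.2 Theorem.** *Suppose that the rows of $\lambda$, or its columns, can be divided into two sets, each forming a non-rectangular diagram. Then $X_\lambda$ does not have the Kostant property.*

*Proof.* By symmetry we may consider rows. Call the two diagrams $\lambda^0$ and $\lambda^1$, and put $c_j=c$ if row $j$ belongs to $\lambda^c$. Let $p$ be the operator acting on row $j$ by $c_j$. It commutes with $e_1$, so $\mathbf v_\tau=(e_1,e_2+\tau p)$ lies in $\mathfrak E$.

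For $\tau\ne0$, the pair $\mathbf v_\tau$ is conjugate to $(e_1,\tau(e_2+p))$. Hence the multiplicities of $X(\mathbf v_\tau)$ do not depend on $\tau\ne0$. By Lemma 3.1, it suffices to find $V$ with $m_V(X(\mathbf v_1))<\dim V^T$.

The module defined by $\mathbf v_1$ is the quotient of $\Bbbk[\xi,\eta]$ by the elements
$$\xi^{\lambda_{j+1}}\prod_{l<j}(\eta-c_l),\qquad 0\le j\le\ell,$$
where $\ell$ is the number of rows and $\lambda_{\ell+1}=0$. Indeed, these elements kill the cyclic vector $1$, and the quotient by them is spanned by $n$ elements. Localizing at $(0,c)$ gives $A_{\lambda^c}$ in the variables $\xi$ and $\eta-c$. So $\mathbf v_1$ is conjugate to $\mathbf e_{\lambda^0}\oplus\mathbf e_{\lambda^1}$, with $(0,\mathrm{Id})$ added to the second summand.

Let $L\subset G$ be the corresponding Levi subgroup. On $X(\mathbf v_1)$, the projection onto the generalized $1$-eigenspace of $y$ is a fixed polynomial in $y$. This gives a $G$-morphism $X(\mathbf v_1)\to G/L$. Therefore $X(\mathbf v_1)\simeq G\times^LF$, where
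$$F=\overline{L{\cdot}(\mathbf e_{\lambda^0},\mathbf e_{\lambda^1})}\ \cup\ \overline{L{\cdot}(\mathbf e_{\lambda^0}^\top,\mathbf e_{\lambda^1}^\top)}\ \subset\ X_{\lambda^0}\times X_{\lambda^1}.$$

The inclusion is strict, because $F$ does not contain $(\mathbf e_{\lambda^0},\mathbf e_{\lambda^1}^\top)$. By Lemma 3.1, applied to both factors, the $L$-multiplicities of the product are at most those of $L/T$. So the same holds for $F$, with strict inequality for some simple $L$-module $U$. Choose $V$ whose restriction to $L$ contains $U$. Then
$$m_V(X(\mathbf v_1))=\dim\operatorname{Mor}_L(F,V)<\dim V^T.\qquad\square$$

**3.3 Corollary.** *If $X_\lambda$ has the Kostant property, then $\lambda$ is a hook or is nearly rectangular.*

*Proof.* By Theorem 2.1 we may assume that $\lambda=(p^r,q^s)$ with $p>q>0$ and $r,s>0$. Theorem 3.2 gives $\min(r,s)=1$ and $\min(q,p-q)=1$. If $r=q=1$, then $\lambda$ is a hook. The other possibilities are $(q+1,q^s)$, $(p^r,1)$ and $(p^r,p-1)$. $\square$

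## 4. Hooks

**4.1 Theorem.** *If $\lambda$ is a hook, then $X_\lambda$ has the Kostant property.*

*Proof.* For a single row or column this is Kostant's theorem. So let $\lambda=(a+1,1^b)$ with $a,b\ge1$, and put
$$Z=\{(x,y)\mid xy=yx=0,\ \operatorname{rk}x\le a,\ \operatorname{rk}y\le b\}.$$
This is a variety of circular complexes. Since $a+b\le n$, it is irreducible and Cohen–Macaulay [St82], [MT99].

The pairs with ranks exactly $a$ and $b$ form a smooth open subset. Such a pair is given by the flags $\operatorname{im}x\subset\ker y$ and $\operatorname{im}y\subset\ker x$, together with two invertible matrices of sizes $a$ and $b$. Hence
$$\dim Z=2(ab+a+b)+a^2+b^2=n^2-1.$$

Let $\chi:Z\to\Bbbk^{n-1}$ be given by the first $a$ coefficients of the characteristic polynomial of $x$ and the first $b$ coefficients of that of $y$. The scheme $Z_0=\chi^{-1}(0)$ is supported on the nilpotent pairs and contains $X_\lambda$. Each of its components has dimension at least $n^2-n$.

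*Step 1: $Z_0=X_\lambda$ as sets.* Fix a nilpotent $x$ of rank at most $a$. Let $m=\dim\ker x\ge b+1$, and let $p$ be the number of its Jordan blocks of size at least two. Then
$$\dim G{\cdot}x\le n^2-m^2-p^2-(n-m-p).$$

An operator $y$ with $xy=yx=0$ is a map $\Bbbk^n/\operatorname{im}x\to\ker x$, that is, an $m\times m$ matrix $Y$. Choose bases in which the natural map $\ker x\to\Bbbk^n/\operatorname{im}x$ is $\operatorname{diag}(1^{m-p},0^p)$. Then $y$ is nilpotent if and only if the upper left block $Y_0$ of size $m-p$ is nilpotent. The rank condition forces $Y$ to be singular, and to have corank at least two if $\operatorname{rk}x<a$.

Let $c$ be the codimension of the set of such matrices $Y$. The part of $Z_0$ lying over $G{\cdot}x$ has dimension at most
$$n^2-n+(m+p-p^2-c).$$
We examine the term in parentheses.

* If $p\ge3$, then $c\ge m-p$, and the term is negative.
* If $p=2$, the matrices with $Y_0$ nilpotent form an irreducible variety of codimension $m-2$. It contains a cyclic permutation matrix, which is invertible. So $c\ge m-1$, and the term is negative.
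* If $p=0$, then $x=0$ and $y$ is a non-regular nilpotent matrix. So $c\ge m+2$, and the term is negative.
* If $p=1$, the matrices with $Y_0$ nilpotent but not regular have codimension at least $m+1$. For regular $Y_0$, write $Y=\left(\begin{smallmatrix}Y_0&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. The adjugate of $Y_0$ has rank one, so $\det Y$ is the product of a nonzero linear form in $\beta$ and one in $\gamma$. This gives two irreducible sets of codimension $m$. If $Y$ has corank at least two, then both forms vanish, and the codimension is larger.

Thus dimension $n^2-n$ is attained only for $p=1$ and $\operatorname{rk}x=a$, which is a single orbit of $x$, and by at most two components. Since $X_\lambda$ has two components of this dimension, Step 1 follows.

*Step 2: $Z_0$ is reduced.* By Step 1, the components of $\chi$ form a regular sequence, so $Z_0$ is Cohen–Macaulay. For monic $f$ and $g$ of degrees $a$ and $b$, the algebra
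$$\Bbbk[\xi,\eta]/(\xi\eta,\ \xi f(\xi),\ \eta g(\eta))$$
has basis $1,\xi,\dots,\xi^a,\eta,\dots,\eta^b$. Its multiplication operators give a section of $\chi$ through the smooth point $\mathbf e$ of $Z$. Hence $Z_0$ is smooth at $\mathbf e$, and by symmetry at $\mathbf e^\top$. Being Cohen–Macaulay and generically reduced, it is reduced.

Finally, the components of $\chi$ are homogeneous invariants forming a regular sequence. So $\Bbbk[Z]\simeq\Bbbk[\chi]\otimes\Bbbk[Z_0]$, compatibly with $G$, and all fibres of $\chi$ have the same multiplicities. The general fibre is reduced and is a single orbit isomorphic to $G/T$. $\square$

## 5. Rectangular pairs and Schubert calculus

In this section $A=A_\lambda=\Bbbk[\xi,\eta]/(\xi^a,\eta^b)$ and $n=ab$. Put
$$A_t=\Bbbk[\xi,\eta]\Big/\Bigl(\prod_{i<a}(\xi-it),\ \prod_{j<b}(\eta-jt)\Bigr).$$
A point of $\mathcal Y$ over $t$ makes $\Bbbk^n$ an $A_t$-module. In particular, the points of $\mathcal K_\lambda$ are $A$-modules, and $G{\cdot}\mathbf e$ consists of the free ones.

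For every $A$-module $M$ there is an isomorphism $M^*\to\operatorname{Hom}_A(M,A)$. It sends $\theta$ to the map
$$u\longmapsto\sum_{i<a,\ j<b}\theta(\xi^i\eta^ju)\ \xi^{a-1-i}\eta^{b-1-j}.\tag{5.1}$$
Its inverse takes the coefficient of $\xi^{a-1}\eta^{b-1}$. Note that (5.1) depends polynomially on the operators defining $M$.

**5.2 Theorem.** *For a rectangle $\lambda$, the following are equivalent:*

(i) *$\Bbbk[\overline{G{\cdot}\mathbf e}]\simeq\Bbbk[G/T]$;*

(ii) *$\mathcal K_\lambda$ is irreducible;*

(iii) *$\dim(\mathcal K_\lambda\setminus G{\cdot}\mathbf e)<n^2-n$.*

*Proof.* Proposition 1.1 gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) holds because $\dim\mathcal K_\lambda=\dim G{\cdot}\mathbf e$.

Assume (iii). Every simple $G$-module has the form $V=\mathbb S_\mu(\Bbbk^n)\otimes\det^{-m}$, where $m\ge1$ and $\mu$ is a partition of $mn$ with at most $n$ parts. Put $N=\dim V^T$. By Lemma 3.1, it suffices to construct $N$ covariants with values in $V^*$ that are linearly independent on $G{\cdot}\mathbf e$.

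*Step 1: a cycle in a Grassmannian.* Use monomials to identify all the spaces $A_t^{m+1}$ with $E=A^{m+1}$. Let $P_t\subset\operatorname{Gr}(n,E)$ be the set of free $A_t$-submodules of rank one. For $t\ne0$ we have $P_t\simeq(\mathbb P^m)^n$. Let $\mathcal P\subset\mathbb A^1\times\operatorname{Gr}(n,E)$ be the closure of the union of these varieties. It is flat over $\mathbb A^1$, and its fibre $\mathcal P_0$ has pure dimension $mn$.

Each $S\in P_0$ has a generator with a unit coordinate. So $E/S$ is free of rank $m$, and $S$ is the graph of an $A$-linear map $A\to A^m$. In the corresponding chart of the Grassmannian, $\mathcal P$ is the vector bundle over $\mathbb A^1$ of all $A_t$-linear maps $A_t\to A_t^m$. Hence $P_0$ is a smooth open subscheme of $\mathcal P_0$, with tangent space $\operatorname{Hom}_A(S,E/S)$ at $S$.

A local frame of the tautological bundle maps $\mathcal P$ locally to $\mathcal Y$. So every $S\in\mathcal P_0$, equipped with a basis, gives a point of $\mathcal K_\lambda$. By (5.1), $\dim\operatorname{Hom}_A(S,E)=(m+1)n$. Therefore
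$$\dim(\mathcal P_0\setminus P_0)\le\dim(\mathcal K_\lambda\setminus G{\cdot}\mathbf e)+(m+1)n-n^2<mn.$$
It follows that $\overline{P_0}$ and $P_1$ have the same class in the Chow ring of the Grassmannian.

*Step 2: counting points.* Take a general complete flag $(F_d)$ in $E$ and put $d_i=mn+i-\mu_i$. Consider the Schubert variety
$$\Omega=\{S\mid\dim(S\cap F_{d_i})\ge i,\ \ 1\le i\le n\}.$$
Its class restricts to $P_1$ as the Schur polynomial $s_\mu(H_1,\dots,H_n)$ in the hyperplane classes. The intersection number is thus the coefficient of $(H_1\cdots H_n)^m$ in $s_\mu$, which is $N$.

By Step 1 and Kleiman's transversality theorem [Kl74], $\Omega$ meets $\overline{P_0}$ transversally in $N$ points $S_1,\dots,S_N$. All of them lie in $P_0$ and in the open Schubert cell.

Put $Q_q=E/S_q$, and let $Q_q^i\subset Q_q$ be the image of $F_{d_i}$. These subspaces increase with $i$ and have codimension $\mu_i$. The tangent space to $\Omega$ at $S_q$ consists of the linear maps $S_q\to Q_q$ that send $S_q\cap F_{d_i}$ into $Q_q^i$ for all $i$. We claim:

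$(*)$ *A nonzero $A$-linear map $S_p\to Q_q$ sending each $S_p\cap F_{d_i}$ into $Q_q^i$ exists if and only if $p\ne q$.*

For $p=q$, the non-existence of such a map is transversality. For $p\ne q$, take the composite $S_p\to E\to Q_q$.

*Step 3: covariants.* We adapt the determinantal construction of P. Belkale [Be04] and of Derksen, Schofield and Weyman [DSW07]. Fix isomorphisms $Q_q\simeq A^m$. Let $\mathbf v=(x,y)$ be any pair of matrices, and let $u=(u_1,\dots,u_n)$ be vectors in $\Bbbk^n$.

Let $\xi^i\eta^j$ act on $\Bbbk^n$ by $x^iy^j$. Then (5.1) attaches to each $\theta\in(\Bbbk^{n*})^m$ a linear map $\varphi_\theta:\Bbbk^n\to Q_q$. Let $D_q(\mathbf v;u)$ be the determinant of
$$(\Bbbk^{n*})^m\to\bigoplus_{i=1}^nQ_q/Q_q^i,\qquad\theta\mapsto\bigl(\varphi_\theta(u_i)\bmod Q_q^i\bigr)_i.$$
Both spaces have dimension $mn$. The function $D_q$ is a polynomial. For $g\in GL_n$ and upper triangular $\beta\in GL_n$, it satisfies
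$$D_q(g{\cdot}\mathbf v;gu)=\det(g)^mD_q(\mathbf v;u),\qquad D_q(\mathbf v;u\beta)=\prod_i\beta_{ii}^{\mu_i}\,D_q(\mathbf v;u).$$
By the Borel–Weil theorem, the polynomials in $u$ with the second property form the module $\mathbb S_\mu(\Bbbk^n)^*$. So $D_q$ is a covariant with values in $V^*$.

Identify $S_p$ with $\Bbbk^n$. This gives a pair $\mathbf v_p\in G{\cdot}\mathbf e$. Choose a basis $u^{(p)}$ adapted to the flag $(S_p\cap F_{d_i})$. At $\mathbf v_p$, the maps $\varphi_\theta$ are exactly the $A$-linear maps $S_p\to Q_q$. By $(*)$, $D_q(\mathbf v_p;u^{(p)})\ne0$ if and only if $p=q$. Hence $D_1,\dots,D_N$ are linearly independent on $G{\cdot}\mathbf e$. $\square$

In particular, for a rectangle the scheme $\mathcal K_\lambda$ is reduced as soon as it is irreducible.

## 6. Rectangles of width two

For partitions $\alpha,\beta$ with conjugates $\alpha',\beta'$, put $\langle\alpha,\beta\rangle=\sum_i\alpha'_i\beta'_i$. This is the dimension of the space of intertwiners between nilpotent operators of types $\alpha$ and $\beta$.

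**6.1 Lemma.** *If $y$ is nilpotent, then $\dim\{x\in\mathfrak z_{\mathfrak g}(y)\mid x^2=0\}\le\frac12\dim\mathfrak z_{\mathfrak g}(y)$.*

*Proof.* Let $\nu$ be the type of $y$. Such an $x$ is determined by the $y$-stable subspace $U=\ker x$ and a $\Bbbk[y]$-linear map $\Bbbk^n/U\to U$. By the degree bound for Hall polynomials [Ma95, II.4], the stable subspaces of type $\alpha$ and cotype $\beta$ form a variety of dimension at most
$$\tfrac12\bigl(\langle\nu,\nu\rangle-\langle\alpha,\alpha\rangle-\langle\beta,\beta\rangle\bigr).$$
Adding $\langle\alpha,\beta\rangle$ gives $\frac12\langle\nu,\nu\rangle-\frac12\sum_i(\alpha'_i-\beta'_i)^2$, which proves the lemma. $\square$

**6.2 Theorem.** *Ginzburg's conjecture holds for every rectangle with two rows or two columns.*

*Proof.* We may assume that $a=2$ and $n=2b$. We verify 5.2(iii). On $\mathcal K_\lambda$ we have $[x,y]=0$, $x^2=0$ and $y^b=0$.

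Suppose first that $y$ is not of type $(b,b)$. Then $\dim\mathfrak z_{\mathfrak g}(y)>4b$. By Lemma 6.1, the part of $\mathcal K_\lambda$ over $G{\cdot}y$ has dimension at most
$$n^2-\tfrac12\dim\mathfrak z_{\mathfrak g}(y)<n^2-n.$$

Now let $y$ have type $(b,b)$, and choose generators $u_1,u_2$ of its two blocks. The vectors $y^ju_i$ with $j<b$ remain a basis at nearby points of $\mathcal Y$. At those points $x$ is a $2\times2$ matrix over $\Bbbk[\eta]/\prod_{j<b}(\eta-jt)$, depending regularly on the point. For $t\ne0$, this matrix has trace $t$ and determinant $0$. So at $t=0$ it belongs to
$$J_b=\{x\in\mathfrak{sl}_2(\Bbbk[\eta]/(\eta^b))\mid\det x=0\}.$$

If $x\not\equiv0\pmod\eta$, then the module is cyclic, hence free, and $(x,y)\in G{\cdot}\mathbf e$. This part of $J_b$ consists of jets at smooth points of a quadric cone, and has dimension $2b$.

The remaining part of $J_b$ is a point if $b=1$. For $b\ge2$, division by $\eta$ identifies it with $J_{b-2}\times\Bbbk^3$, where $J_0$ is a point. By induction its dimension is at most $2b-1$. So the non-free pairs with $y$ of type $(b,b)$ form a set of dimension at most
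$$(n^2-4b)+(2b-1)=n^2-n-1.\qquad\square$$

Together with Corollary 1.2, this completes the proof of the Main Theorem.

## 7. Summary of the classification

| Diagram $\lambda$ | Kostant property of $X_\lambda$ | Kumar–Thomsen conjecture |
|---|---|---|
| hook | holds | holds |
| rectangle with two rows or two columns | holds | holds |
| rectangle with both sides $\ge3$ | open; equivalent to irreducibility of $\mathcal K_\lambda$ | open; holds if $\mathcal K_\lambda$ is irreducible |
| any other nearly rectangular diagram | open | open |
| any other diagram with two corners | fails | open |
| three or more corners | fails | fails |

Thus both statements hold for every diagram with $n\le4$. The Kostant property fails for all but $O(n)$ partitions of $n$. The smallest undecided diagram is $(3,2)$, together with its transpose.
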